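\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\supp}{supp}
\newcommand*{\level}{\mathcal L}
\newcommand*{\GGS}{\textsf{GGS}}

\begin{document}
\title[Subgroups of the Grigorchuk group in polynomial time]{Finitely generated and weakly maximal subgroups of the Grigorchuk group in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be the first Grigorchuk group, acting on the binary rooted tree. Grigorchuk and Wilson proved that membership in a finitely generated subgroup of $\Gamma$ is detected on the levels of the tree. We show that a single level of logarithmic depth suffices: if the element and the generators have length at most $n$, then level $O(\log n)$ decides. Consequently the subgroup membership problem of $\Gamma$ is solvable in polynomial time, and even lies in $\mathsf{NC}$, with the subgroup as part of the input. We also identify the finitely generated weakly maximal subgroups of $\Gamma$ as centralizers of explicit involutions of the boundary, and we recognize them in polynomial time.
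\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Let $T$ be the binary rooted tree and let $\Gamma=\langle a,b,c,d\rangle\leq\Aut(T)$ be the first Grigorchuk group \cite{Gri80} (definitions are collected in Section~\ref{sec:preliminaries}).
Much is known about its subgroups.
Pervova \cite{Pervova} proved that the maximal ones have finite index.
Grigorchuk and Wilson \cite{GW} proved that the finitely generated ones are closed in the profinite topology, and are either finite or abstractly commensurable with $\Gamma$.
Grigorchuk asked for a description of the \emph{weakly maximal subgroups}, the subgroups of infinite index all of whose proper overgroups have finite index \cite[Problem 6.3]{Solved}.
Bou-Rabee, Leemann and Nagnibeda \cite{BLN} showed that these are closed too, and that they form uncountably many classes under $\Aut(\Gamma)$.
Leemann \cite{Leemann} then divided them into two families: stabilizers of certain closed subsets of $\partial T$, and finitely generated subgroups.
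Every finitely generated subgroup of $\Gamma$ is virtually a product of diagonally embedded blocks \cite{GLN,FGLN}.

These theorems are qualitative.
As $\Gamma$ has the congruence subgroup property, an element outside a finitely generated subgroup $H$ can be told apart from $H$ on some level of $T$, but the theorems do not say which.
They show that membership in $H$ is decidable, with no bound on the running time.
An algorithm that finds the blocks of $H$ was announced by Grigorchuk and Nagnibeda; see the introduction of \cite{FGLN}, where the algorithmic question is raised and left aside.
For single elements the situation is much better.
The word and conjugacy problems are solvable in polynomial time \cite{LMU}, and Bou-Rabee \cite{BouRabee} determined how large a finite quotient is needed to detect an element of given length.
We know of no comparable bounds for subgroups.

In this paper we prove that subgroups are visible almost as close to the root as single elements are.
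Lengths are taken with respect to $a,b,c,d$, and $\Gamma_k$ denotes the stabilizer in $\Gamma$ of the $k$\textsuperscript{th} level.

\begin{thm}\label{MainThm}
There is a constant $C$ with the following property.
Let $n\geq2$, let $H\leq\Gamma$ be generated by elements of length at most $n$, and let $g\in\Gamma$ have length at most $n$.
If $g\in H\Gamma_k$ for some $k\geq C\log n$, then $g\in H$.
\end{thm}

The number of generators plays no role.
The order of magnitude $\log n$ is optimal, already for $H=\{1\}$.
Since the level in the theorem has only $n^{O(1)}$ vertices, questions about $H$ become questions about a permutation group of polynomial degree.

\begin{cor}\label{MainCor}
\leavevmode
\begin{enumerate}
\item Given words $h_1,\dots,h_r,g$, one can decide in polynomial time whether $g\in\langle h_1,\dots,h_r\rangle$. This problem lies in $\mathsf{NC}$.
\item The order and the index of $\langle h_1,\dots,h_r\rangle$, finite or not, can be computed in polynomial time.
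\item Let $H$ be generated by elements of length at most $n$. Every element of $\Gamma\setminus H$ of length at most $n$ is separated from $H$ in a quotient of order at most $2^{n^{O(1)}}$. There are at most $2^{n^{O(1)}}$ such subgroups $H$, and each is generated by $n^{O(1)}$ elements.
\end{enumerate}
\end{cor}

We next apply this to weakly maximal subgroups.
Two vertices are \emph{disjoint} if neither is a prefix of the other.
Call an involution $\theta$ of $\partial T$ an \emph{exchange} if there are pairwise disjoint vertices $u_1,v_1,\dots,u_r,v_r$, with $r\geq1$, and elements $\gamma_i\in\Gamma$ such that
\[
\theta(u_i\xi)=v_i\gamma_i(\xi)\qquad(\xi\in\partial T),
\]
and $\theta$ fixes the rays that pass through none of these vertices.
Exchanges belong to R\"over's group, which is the abstract commensurator of $\Gamma$ \cite{Rover}.
Write $\supp\theta$ for the set of points moved by $\theta$, and $C_\Gamma(\theta)$ for its centralizer in $\Gamma$.
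That finitely generated weakly maximal subgroups have a diagonal form is known from \cite{Leemann,FGLN}.
The following theorem makes this form exact and effective.

\begin{thm}\label{ThmWM}
The finitely generated weakly maximal subgroups of $\Gamma$ are precisely the groups $C_\Gamma(\theta)$, where $\theta$ is an exchange such that $\langle C_\Gamma(\theta),\theta\rangle$ acts minimally on $\supp\theta$. The exchange is determined by the subgroup.

Given words $h_1,\dots,h_r$, one can decide in polynomial time whether they generate a weakly maximal subgroup, and if so compute $\theta$.
\end{thm}

Both theorems rest on an effective form of the structure theory of \cite{GW,FGLN}.
For a vertex $v$, let $H[v]$ be the group induced on the subtree at $v$ by $\Stab_H(v)$; we call it a \emph{section} of $H$.
A \emph{link} of $H$ is a pair of disjoint vertices $u,v$ such that every element of $H$ fixing both acts in the same way on the two subtrees.

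\begin{thm}\label{MainTechnicalResult}
For $n\geq2$ there are integers $D\leq E$ and $t$, all $O(\log n)$, with the following property. If $H\leq\Gamma$ is generated by elements of length at most $n$, then there is a set $U$ of vertices of level $E$ such that:
\begin{enumerate}
\item[(a)] every section of $H$ at a vertex of level at least $D$ is equal to $\Gamma$ or has order at most $32$;
\item[(b)] restriction to the subtrees at the vertices of $U$ embeds $H\cap\Gamma_E$ in $\Gamma^U$, and the image contains $(\Gamma_t)^U$;
\item[(c)] either $H$ contains $\Gamma_{E+t}$, or $H$ has a finite section at level $D$, or $H$ has a link $u,v$ with $D\leq|u|,|v|=O(\log n)$.
\end{enumerate}
\end{thm}

We prove (a) by folding graphs in the manner of Stallings \cite{Stallings}: descending three levels removes a fixed proportion of the vertices of the folded graph.
The heart of (b) and (c) is a gap phenomenon for pairs of subtrees.
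If the action on one subtree determines the action on another down to depth $C\log n$, then it determines it completely.

Our results concern $\Gamma$ only.
The qualitative theory extends to torsion \GGS{} groups \cite{Garrido,FL}, but our folding argument uses the particular recursion of $\Gamma$, and we make no claim about those groups.
We have not tried to make the constants small.

Notation and standard facts are gathered in \S\ref{sec:preliminaries}.
Theorem~\ref{MainTechnicalResult} is proved in \S\ref{sec:proof}, and the other results are deduced from it in \S\ref{sec:proof1}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{The Grigorchuk group and its level stabilizers}
The vertices of $T$ are the finite words over $\{0,1\}$.
We write $|v|$ for the level of $v$, $\level_k$ for the set of vertices of level $k$, and $[v]\subseteq\partial T$ for the set of rays through $v$.
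Automorphisms act on the left, and the \emph{section} $g|_v$ is defined by $g(vw)=g(v)\,g|_v(w)$.
Thus $H[v]=\{h|_v: h\in\Stab_H(v)\}$.
We have $H[v][w]=H[vw]$, and $(gHg^{-1})[g(v)]$ is the conjugate of $H[v]$ by $g|_v$.
The automorphism acting as $g$ on the subtree at $v$, and trivially elsewhere, is denoted by $v*g$.

The generator $a$ changes the first letter of a word.
The other three fix $\level_1$, and their sections at $0$ and $1$ are
\[
b=(a,c),\qquad c=(a,d),\qquad d=(1,b).
\]
The set $B=\{1,b,c,d\}$ is a Klein four-group.
Put $\rho(\beta)=\beta|_1$ for $\beta\in B$, so that $\rho$ permutes $b,c,d$ cyclically.

We use the following facts, which can be found in \cite[Chapter VIII]{Harpe} and \cite{Gri00}.
The group $\Gamma$ is a just-infinite $2$-group, it is transitive on every level, and $\Gamma[v]=\Gamma$ for all $v$.
Every subgroup of finite index contains some $\Gamma_k$.
The groups $\langle a,\beta\rangle$, for $\beta\in B$, have order at most $32$, while $\Gamma/\Gamma_3$ has order $128$.
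The normal closure $K$ of $(ab)^2$ contains $\Gamma_3$, and $v*K\leq K$ for all $v$.
In particular
\begin{equation}\label{eq:branch}
\Gamma_{k+3}\;\leq\;\prod_{w\in\level_k}w*\Gamma_3\;\leq\;\Gamma_k .
\end{equation}
A subgroup of finite index in $\Gamma$ fixes no point of $\partial T$, since the orbits of $\Gamma$ are infinite.

Let $X^{(r)}$ be the $r$\textsuperscript{th} derived subgroup of a group $X$.
We will often use that $X^{(r)}$ fixes $\level_r$ for every $X\leq\Aut(T)$.

\begin{lem}\label{lem:kappa}
There is an integer $\kappa\geq3$ such that, for all $k,r\geq0$:
\begin{enumerate}
\item $\Gamma_k^{(r)}\geq\Gamma_{k+\kappa r}$;
\item a normal subgroup of $\Gamma$ that is not contained in $\Gamma_k$ contains $\Gamma_{k+\kappa}$;
\item $\Gamma_k[v]=\Gamma$ whenever $|v|\geq k+\kappa$;
\item $B$ and the groups $\langle a,\beta\rangle$ meet $\Gamma_\kappa$ trivially.
\end{enumerate}
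\end{lem}
\begin{proof}
Choose $\kappa\geq3$ so that (4) holds and $[\Gamma_3,\Gamma_3]\geq\Gamma_\kappa$.
By \eqref{eq:branch}, $[\Gamma_k,\Gamma_k]$ contains $w*\Gamma_\kappa$ for all $w\in\level_k$, and hence contains $\Gamma_{k+\kappa}$.
This gives (1).

A normal subgroup that moves $w\in\level_k$ contains $w*[\Gamma_3,\Gamma_3]$, by the usual double commutator argument \cite[proof of Theorem 4]{Gri00}.
Conjugating by $\Gamma$ gives (2).

Sections of normal subgroups are normal.
As $(ab)^2=(ca,ac)$, the first level sections of $K$ contain the normal closure of $ac$, and so contain $[\Gamma,\Gamma]$.
As $(ad)^2=(b,b)$, the first level sections of $[\Gamma,\Gamma]$ contain $ac$ and $b$.
From $b=(a,c)$, $aba=(c,a)$ and $(ac)^2=(da,ad)$ we then get $K[v]=\Gamma$ for $|v|\geq3$.
Since $w*K\leq\Gamma_k$ for $w\in\level_k$, (3) follows.
\end{proof}

\begin{lem}\label{lem:intersect}
Let $p\colon M\to\Gamma$ be a homomorphism and let $N_1,\dots,N_q$ be normal subgroups of $M$, with $1\leq q\leq2^r$.
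If every $p(N_i)$ contains $\Gamma_k$, then $p(N_1\cap\dots\cap N_q)$ contains $\Gamma_{k+\kappa r}$.
\end{lem}
\begin{proof}
For normal subgroups $N,N'$ we have $p(N\cap N')\geq[p(N),p(N')]$.
Intersect the subgroups in pairs, apply Lemma~\ref{lem:kappa}(1), and repeat $r$ times.
\end{proof}

\subsection{Lengths}
Let $F=\langle a\rangle*B$ be the free product.
The recursion above defines sections of elements and of subgroups of $F$, compatible with the projection $F\to\Gamma$.
In both groups $|g|$ denotes the length of $g$.
Lysenok's substitution \cite{Lysenok}
\[
\sigma\colon\quad a\mapsto aca,\quad b\mapsto d,\quad c\mapsto b,\quad d\mapsto c
\]
is an endomorphism of $F$.
The element $\sigma^r(g)$ fixes the vertex $1^r$, has section $g$ there, and has length at most $3^r|g|$.

For $L\leq\Gamma\times\Gamma$ and vertices $u,v$, put
\[
L[u,v]=\{(x|_u,y|_v): (x,y)\in L,\ x(u)=u,\ y(v)=v\}.
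\]
Then $L[u,v][u',v']=L[uu',vv']$.
For $H\leq\Gamma$ we define $H[u,v]$ by embedding $H$ diagonally in $\Gamma\times\Gamma$.

Throughout, $m$ is a positive integer and the constants implied by $O(\cdot)$ are absolute.
A subgroup of $F$ or of $\Gamma$ has \emph{size $m$} if it is generated by elements of length at most $2^m$.
A subgroup of $\Gamma\times\Gamma$ has size $m$ if it is generated by pairs of such elements.

\begin{lem}\label{lem:lengths}
\leavevmode
\begin{enumerate}
\item If $g$ lies in $F$ or $\Gamma$ and $|g|\leq2^m$, then $|g|_v|\leq1$ for $|v|\geq m$. A nontrivial element of $\Gamma$ of length at most $2^m$ is not in $\Gamma_{m+3}$.
\item If $L$ has size $m$, then $L[u,v]$ has size $m+|u|+|v|+1$.
\item For $x\in\Gamma_3$ we have $|v*x|\leq2^{O(|v|+1)}|x|$.
\end{enumerate}
\end{lem}
\begin{proof}
A reduced word $g$ has at most $(|g|+1)/2$ letters from $B$, so its first level sections have at most this length.
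This gives (1), because none of $a,b,c,d$ fixes $\level_3$.
The orbit of $(u,v)$ has at most $2^{|u|+|v|}$ points, so Schreier's generators of its stabilizer give (2).
For (3), the maps $x\mapsto0*x$ and $x\mapsto1*x$ are endomorphisms of the finitely generated group $K$, hence Lipschitz, and $K$ has finite index in $\Gamma$.
\end{proof}

In particular $\Gamma_k$ contains nontrivial elements of length $2^{O(k)}$, for $k\geq1$.
This is why the depth in Theorem~\ref{MainThm} cannot be $o(\log n)$.

\section{The proof of Theorem \ref{MainTechnicalResult}}\label{sec:proof}

We study the action of a subgroup on one subtree, then on two subtrees, and finally on all the subtrees at a given level.

\subsection{One subtree}
Call a subgroup of $F$ \emph{basic} if it is generated by a subset of $\{a,b,c,d\}$.
The first level sections of a basic subgroup are basic.
A basic subgroup other than $F$ lies in $B$ or in some $\langle a,\beta\rangle$.

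\begin{prop}\label{prop:fold}
There is an integer $C_0\geq1$ such that, if $H\leq F$ has size $m$ and $|v|\geq C_0m$, then $H[v]$ is conjugate to a basic subgroup.

Consequently, if $H\leq\Gamma$ has size $m$ and $|v|\geq C_0m$, then $H[v]$ is equal to $\Gamma$ or is conjugate into $B$ or some $\langle a,\beta\rangle$.
\end{prop}
\begin{proof}
A \emph{diagram} is a finite graph, with loops and multiple edges allowed, whose unoriented edges are labelled by elements of $\{1,a,b,c,d\}$.
The label of a path is the product in $F$ of the labels of its edges, written from right to left.
The labels of the closed paths at a vertex form a subgroup of $F$, and we say that a connected diagram \emph{represents} the conjugacy class of this subgroup.
Diagrams with one vertex represent basic subgroups.

Let $v\in\level_m$.
On the orbit $Hv$, join $w$ to $h(w)$ by an edge labelled $h|_w$, for every generator $h$ of length at most $2^m$.
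By Lemma~\ref{lem:lengths}(1) this \emph{Schreier diagram} is a diagram.
It has at most $2^m$ vertices and represents $H[v]$.

The \emph{lift} of a diagram with vertex set $V$ has vertex set $V\times\{0,1\}$.
An edge labelled $s$ between $p$ and $q$ gives, for $x=0,1$, an edge labelled $s|_x$ between $(p,x)$ and $(q,s(x))$.
The components of the lift of a connected diagram represent the first level sections of the subgroup that it represents.

We simplify diagrams by four moves.
\begin{enumerate}
\item Delete a loop labelled $1$, or one of two edges with the same ends and the same label.
\item Identify two distinct vertices joined by an edge labelled $1$, or by two consecutive edges with equal labels.
\item Suppose that $p$ meets no edge labelled $a$, and is joined to $q\neq p$ by an edge labelled $\beta\in B$. Multiply by $\beta$ the labels of all the edges at $p$ that are not loops, and then identify $p$ with $q$.
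\item Discard a component with one vertex.
\end{enumerate}
The first three moves preserve the classes represented by the components.
The fourth discards a basic subgroup.
Moves can be applied only finitely often, and a diagram that admits none is \emph{reduced}.
In a reduced diagram no edge is labelled $1$, and each vertex meets at most one edge with a given label.
Moreover each vertex $p$ meets an edge labelled $a$.
Let $\alpha(p)$ be the other end of this edge, so that $\alpha^2$ is the identity.

In the lift of a reduced diagram, $(p,0)$ is joined to $(\alpha(p),1)$ by an edge labelled $1$.
Contract these edges and write $p$ for $(p,1)$.
We obtain a diagram on the original vertex set $V$.
In it, each old edge between $p$ and $q$ with label $\beta\in\{b,c,d\}$ contributes
\begin{itemize}
\item an edge labelled $\rho(\beta)$ between $p$ and $q$, and
\item an edge labelled $\beta|_0$ between $\alpha(p)$ and $\alpha(q)$.
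\end{itemize}
A \emph{step} consists of forming this diagram and then reducing it.

\begin{claim}
Three steps applied to a connected reduced diagram with $N$ vertices leave at most $23N/24$ vertices in total.
\end{claim}
If all the edges labelled in $B$ are loops, then one step leaves nothing.
Otherwise at least $N/4$ of them are not loops.
This is clear for $N=2$, and for $N\geq3$ connectedness gives at least $N-1-\lfloor N/2\rfloor\geq N/4$ such edges.
Hence there are at least $N/12$ pairwise disjoint edges that are not loops and have the same label $\beta\in\{b,c,d\}$.
Choose $j\in\{0,1,2\}$ with $\rho^j(\beta)=d$, and suppose that the first $j$ steps remove $k$ vertices.

A move that removes a vertex spoils at most two of the chosen edges.
So after $j$ steps there are at least $N/12-2k$ disjoint edges labelled $d$ that are not loops.
In the next step they produce as many disjoint edges labelled $d|_0=1$ that are not loops, so at least this many further vertices disappear.
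The total loss is at least $\max(k,N/12-k)\geq N/24$, which proves the claim.

By the claim, $O(m)$ steps applied to a reduced form of the Schreier diagram leave nothing.
Thus all sections of $H$ at levels at least $m+O(m)$ are conjugate to basic subgroups.
The assertion about $\Gamma$ follows by lifting the generators to $F$.
\end{proof}

Folding does not by itself express $a,b,c,d$ as short words in the given generators.
We obtain short words by descending a little further.
The first part of the argument is the saturation procedure of Benois \cite{Benois}.

\begin{lem}\label{lem:short}
Let $S$ be a generating set of $\Gamma$ consisting of elements of length at most $2^m$.
There is a vertex $u$ of level $O(m)$ such that each of $a,b,c,d$ is the section at $u$ of an element that fixes $u$ and is a product of $2^{O(m)}$ elements of $S^{\pm1}$.
\end{lem}
\begin{proof}
Lift $S$ to words of the same lengths, generating $H\leq F$.
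Let $u_0$ be a vertex of level $D=C_0m$.
Then $H[u_0]$ projects onto $\Gamma$, so $H[u_0]=F$ by Proposition~\ref{prop:fold}.
Consider the Schreier diagram on the orbit of $u_0$, which has $N=2^D$ vertices.

The \emph{height} of a path is the greatest length of the label of an initial segment.
Consider triples $(p,q,g)$, where $p,q$ are vertices of the diagram and $g\in\{1,a,b,c,d\}$.
Start with the triples given by edges and by constant paths.
In each round, add $(p,r,g'g)$ whenever $(p,q,g)$ and $(q,r,g')$ are present and $|g'g|\leq1$.
The process stops after at most $5N^2$ rounds.
Each round raises heights by at most one, so every triple obtained is realized by a path of height at most $5N^2+1$.

Conversely, every path whose label has length at most $1$ gives one of these triples.
Indeed, in a sequence of two or more elements of $\{1,a,b,c,d\}$ whose product in $F$ has length at most $1$, two consecutive terms have a product of length at most $1$.
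We can merge them and use induction.

Put $t=2D+3$.
For each $s\in\{a,b,c,d\}$ we have found a product $h_r\cdots h_1$ of elements of $S^{\pm1}$ that fixes $u_0$, has section $s$ there, and is such that all the $(h_i\cdots h_1)|_{u_0}$ have length at most $2^t$.
Let $w\in\level_t$.
By Lemma~\ref{lem:lengths}(1), the pairs
\[
\bigl(h_i\cdots h_1(u_0w),\ (h_i\cdots h_1)|_{u_0w}\bigr)
\]
take at most $5\cdot2^{D+t}$ values.
Deleting the factors between repeated values, we get a product of at most $5\cdot2^{D+t}$ factors that sends $u_0w$ to $u_0s(w)$ with section $s|_w$.

By concatenation, for every $g\in F$ there is a product of at most $5\cdot2^{D+t}|g|$ factors that sends $u_0w$ to $u_0g(w)$ with section $g|_w$.
Take $w=1^t$ and $g=\sigma^t(s)$, and put $u=u_01^t$.
\end{proof}

\subsection{Two subtrees}
For $L\leq\Gamma\times\Gamma$ put
\[
R(L)=\{x\in\Gamma:(x,1)\in L\},\qquad \delta(L)=\sup\{k: R(L)\leq\Gamma_k\}.
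\]
We call $\delta(L)$ the \emph{depth} of $L$.
Say that $L$ is \emph{full} if it projects onto the first factor.
In this case $R(L)$ is normal in $\Gamma$.
By Lemma~\ref{lem:kappa}, it then contains $\Gamma_{\delta(L)+1+\kappa}$ if $\delta(L)$ is finite, and conversely $R(L)\geq\Gamma_k$ implies $\delta(L)\leq k+\kappa$.

\begin{lem}\label{lem:descent}
Let $L$ be full, let $j\geq0$, and let $u$ be a vertex with $|u|\geq\kappa(j+1)$.
Then $L[u,v]$ is full for every $v\in\level_j$, and
\[
\delta(L)\leq\max_{v\in\level_j}\delta(L[u,v])+O(|u|).
\]
\end{lem}
\begin{proof}
Define
\begin{equation}\label{eq:M}
M=\{(x,y)\in L: x(u)=u,\ y\in\Gamma_j\},\qquad N_v=\{(x,y)\in M: y|_v=1\},
\end{equation}
and let $p\colon M\to\Gamma$ send $(x,y)$ to $x|_u$.
The elements of $L^{(j)}$ have second coordinate in $\Gamma_j$, and their first coordinates cover $\Gamma_{\kappa j}$.
So $p(M)=\Gamma$ by Lemma~\ref{lem:kappa}(3), and every $L[u,v]$ is full.

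Suppose that the maximum in the statement is finite, and call it $k$.
Then $R(L[u,v])\geq\Gamma_{k+1+\kappa}$ for all $v\in\level_j$.
The group $R(L[u,v])$ is the image, under $(x,y)\mapsto x|_u$, of
\[
\{(x,y)\in L: x(u)=u,\ y(v)=v,\ y|_v=1\},
\]
and the $j$\textsuperscript{th} derived subgroup of the latter lies in $N_v$.
Hence $p(N_v)\geq\Gamma_{k+O(j+1)}$.
By Lemma~\ref{lem:intersect}, also $p(\bigcap_vN_v)\geq\Gamma_{k+O(j+1)}$.
The elements of $\bigcap_vN_v$ have trivial second coordinate, so $R(L)$ moves a vertex of level $|u|+k+O(j+1)$.
\end{proof}

\begin{prop}\label{prop:pair}
Let $L$ be full and of size $m$. Then one of the following holds.
\begin{enumerate}
\item $R(L)$ contains $\Gamma_k$ for some $k=O(m)$.
\item $R(L)=\{1\}$, and $L[u,v]=\{(x,x):x\in\Gamma\}$ for some vertices $u,v$ of level $O(m)$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $\delta(L)\geq C_1m$, where $C_1$ is a large absolute constant, since otherwise (1) holds.
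It is enough to find $u$ and $v$.
Indeed, if $R(L)$ were nontrivial, it would have finite index in $\Gamma$, and $L[u,v]$ would contain a pair $(x,1)$ with $x\neq1$.

In each of the three claims below we replace $L$ by a full group $L[u,v]$, with $|u|,|v|=O(m)$, and lose at most $O(m)$ in depth.
The size stays $O(m)$ by Lemma~\ref{lem:lengths}(2).
None of the implied constants depends on $C_1$.
So, for $C_1$ large, it is a contradiction to find at any stage that the depth is $O(m)$.

\begin{claim}\label{claim:one}
We may assume that the second projection of $L$ contains $\Gamma_{O(m)}$, and that for each $s\in\{a,b,c,d\}$ the group $L$ contains a pair $(s,s')$ with $|s'|\leq2^{O(m)}$.
\end{claim}
Let $H$ be the second projection.
Apply Lemma~\ref{lem:descent} with $j=C_0m$ and $|u|=\kappa(j+1)$, and let $v$ attain the maximum.
If $H[v]$ had order at most $32$, then $R(L[u,v])$ would contain $\Gamma^{(5)}$, a contradiction.
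So $H[v]=\Gamma$ by Proposition~\ref{prop:fold}.
The $|u|$\textsuperscript{th} derived subgroup of $\{(x,y)\in L:y(v)=v\}$ fixes $u$ in the first coordinate.
Hence the second projection of $L[u,v]$ contains $\Gamma^{(|u|)}\geq\Gamma_{O(m)}$.
Replace $L$ by $L[u,v]$.

Now apply Lemma~\ref{lem:short} to the first coordinates of the generators of $L$, obtaining a vertex $u'$.
Replace $L$ by $L[u',\varnothing]$, where $\varnothing$ is the root.
This group is full and contains the required pairs, and the depth drops by at most $|u'|$.
Its second projection contains the $|u'|$\textsuperscript{th} derived subgroup of the previous one.
This proves the claim.

\begin{claim}\label{claim:two}
We may assume that $L$ contains pairs
\begin{equation}\label{eq:standard}
(a,z)\quad\text{and}\quad(\beta,\iota(\beta))\ \ (\beta\in B),
\end{equation}
where $z$ is a word of length $2^{O(m)}$ and $\iota$ is an automorphism of $B$.
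\end{claim}
Choose $j=O(m)$ so that the four elements $s'$ have sections of length at most $1$ on level $j-1$.
Let $u=1^J$ with $J=3\kappa(j+1)$, and let $v\in\level_j$ attain the maximum in Lemma~\ref{lem:descent}.

We first show that if $(x,y)\in L$ and $x(u)=u$, then $y(v)=v$.
Suppose that $y(v)=v'\neq v$.
Then $L[u,v']$ is conjugate to $L[u,v]$, and so has the same depth.
Use the notation \eqref{eq:M}.
As $M$ contains $L^{(J)}$, its second projection contains $\Gamma_t$ for some $t$ with $j\leq t=O(m)$.
By \eqref{eq:branch}, every element of $\Gamma_{t+3}$ is the product of an element of $\Gamma_t$ with trivial section at $v$ and an element of $\Gamma_t$ with trivial section at $v'$.
It follows that $N_vN_{v'}$ contains every element of $M$ whose second coordinate is in $\Gamma_{t+3}$.
In particular it contains $M^{(t+3)}$.
Applying $p$, we get
\[
\Gamma^{(t+3)}\leq R(L[u,v])\,R(L[u,v']).
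\]
So $L[u,v]$ has depth $O(m)$, a contradiction.

Evaluate the word $\sigma^J(a)$ on the pairs $(s,s')$.
The first coordinate of the result fixes $u$, with section $a$.
Hence the second coordinate fixes $v$, and $L[u,v]$ contains a pair $(a,z)$ with $|z|\leq2^{O(m)}$.

Each $\beta\in\{b,c,d\}$ fixes $u$ with section $\beta$, because $3$ divides $J$.
So $\beta'$ fixes $v$, and $(\beta,\beta'|_v)\in L[u,v]$.
The section of $\beta'$ at the parent of $v$ has length at most $1$ and fixes a vertex of the first level, so it lies in $B$.
Therefore the three elements $\beta'|_v$ all lie in $\{1,a\}$, or all lie in $B$, according to the last letter of $v$.
They are nontrivial and distinct, for otherwise $R(L[u,v])$ would contain one of $b,c,d$.
So they are a permutation of $b,c,d$, and $L[u,v]$ is as required.

\begin{claim}\label{claim:three}
We may assume in \eqref{eq:standard} that $\iota$ is the identity and $z=\beta_0a\beta_0$ with $\beta_0\in B$.
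\end{claim}
Regard $z$ as an element of $F$.
Put $u=\varnothing$ if $z$ fixes $\level_1$, and $u=1$ otherwise.
Let $L'=L[u,1]$.

In the first case $L'$ contains $(a,z|_1)$ and the pairs $(\beta,\rho\iota(\beta))$.
In the second case, the sections of $(\beta,\iota(\beta))$ and of $(a\beta a,z^{-1}\iota(\beta)z)$ show that $L'$ contains
\begin{equation}\label{eq:second}
\bigl(\rho(\beta),\rho\iota(\beta)\bigr)\quad\text{and}\quad\bigl(\beta|_0,\ (z|_1)^{-1}\,\iota(\beta)|_0\,z|_1\bigr)\qquad(\beta\in B).
\end{equation}
In both cases $L'$ is full.

Define $M$, $N_0$, $N_1$ and $p$ as in \eqref{eq:M}, with $j=1$.
Then $p(M)=\Gamma$ and $p(N_1)=R(L')$.
The pair $(\iota^{-1}(d),d)$ lies in $N_0$.
So the normal subgroup $p(N_0)$ contains one of $b,c,d$, and hence contains $\Gamma_{3+\kappa}$.
Lemma~\ref{lem:intersect}, applied to $N_0$ and $N_1$, now gives
\[
\delta(L)\leq\delta(L')+O(1).
\]
Thus we can afford to pass from $L$ to $L'$ a total of $O(m)$ times.

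In the first case the new data are $z|_1$ and $\rho\iota$.
After $O(m)$ consecutive steps of this kind $|z|\leq1$, by Lemma~\ref{lem:lengths}(1).
But $z\in B$ is impossible, as it gives $a\,\iota^{-1}(z)\in R(L)$.
So the second case occurs after $O(m)$ steps.

In the second case $\iota(d)=d$, since otherwise \eqref{eq:second} with $\beta=\iota^{-1}(d)$ gives $(a,1)\in L'$.
Hence the new data are
\[
z'=(z|_1)^{-1}a\,z|_1\quad\text{and}\quad\iota'=\rho\iota\rho^{-1}.
\]
The element $z'$ moves $\level_1$, so from now on we are always in the second case.
In particular $\iota'(d)=d$, that is, $\iota(c)=c$.
Thus $\iota$ is the identity, and remains so.

We may now suppose that $z$ is a conjugate of $a$ in $F$, of length $2^{O(m)}$.
The stabilizer of the vertex $1$ in $\langle z,B\rangle\leq F$ is generated by $B$ and $zBz$.
Therefore
\[
\langle z,B\rangle[1]=\langle z',B\rangle .
\]
By Proposition~\ref{prop:fold}, after $O(m)$ further steps $\langle z,B\rangle$ is conjugate to a basic subgroup.
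It maps onto the abelianization of $F$, so it is equal to $F$.

Write $z=\beta_0z_0\beta_0$, where $\beta_0\in B$ and $z_0$ is a reduced word that begins and ends with $a$.
Then $\langle z_0,B\rangle=F$.
Alternating products of $z_0$ and nontrivial elements of $B$ are reduced, so this forces $z_0=a$.
The claim is proved.

\smallskip
The group $L$ now contains $(x,\beta_0x\beta_0)$ for every $x\in\Gamma$.
If $(x,y)$ is a generator of $L$ of length $2^{O(m)}$, then $x\beta_0y^{-1}\beta_0$ lies in $R(L)$ and has length $2^{O(m)}$.
It is trivial, since otherwise the depth would be $O(m)$ by Lemma~\ref{lem:lengths}(1).
So $L=\{(x,\beta_0x\beta_0):x\in\Gamma\}$.
One of the vertices $w=0$, $10$, $110$ is fixed by $\beta_0$ with trivial section, and then $L[w,w]=\{(x,x):x\in\Gamma\}$.
\end{proof}

\subsection{A whole level}

\begin{proof}[Proof of Theorem \ref{MainTechnicalResult}]
Put $m=\lceil\log_2n\rceil$, $D=C_0m$ and $E=D+\kappa(D+1)$.
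Part (a) is Proposition~\ref{prop:fold}.

Let $w\in\level_E$, and let $\bar w$ be its ancestor in $\level_D$.
Call $w$ \emph{large} if $H[\bar w]=\Gamma$.
In this case the group $\Stab_H(\bar w)^{(D)}$ fixes $\level_D$, and its section at $\bar w$ contains $\Gamma_{\kappa D}$.
By Lemma~\ref{lem:kappa}(3), the group $H[w,v]$ is therefore full for every $v\in\level_D$.
It has size $O(m)$.
Say that $v$ \emph{controls} $w$ if $R(H[w,v])$ is trivial.
If $v$ does not control $w$, then $R(H[w,v])\geq\Gamma_{O(m)}$ by Proposition~\ref{prop:pair}.

Fix a linear order on $\level_D$.
Let $U$ be the set of large vertices $w\in\level_E$ that are not controlled by any $v<\bar w$.
Put $M=H\cap\Gamma_E$.

Suppose that $h\in M$ has trivial section at every vertex of $U$.
We show by induction on $v\in\level_D$ that $h|_v=1$.
If $H[v]$ is finite, this follows from Proposition~\ref{prop:fold} and Lemma~\ref{lem:kappa}(4).
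Otherwise every $w\in\level_E$ below $v$ lies in $U$ or is controlled by an earlier vertex, and in both cases $h|_w=1$.
So $M$ embeds in $\Gamma^U$.

\begin{claim}
If $w,w'\in U$ are distinct, then $R(H[w,w'])\geq\Gamma_{O(m)}$.
\end{claim}
If $\bar w=\bar w'$, then $R(H[w,w'])\geq\Gamma_3$ by \eqref{eq:branch}, because $H[\bar w]=\Gamma$.
If $\bar w'<\bar w$, then $\bar w'$ does not control $w$, and $R(H[w,w'])\geq R(H[w,\bar w'])\geq\Gamma_{O(m)}$.

Finally let $\bar w<\bar w'$.
By the previous case, $H[w,w']$ contains $\{1\}\times\Gamma_k$ for some $k=O(m)$.
Hence $R(H[w,w'])$ contains the $k$\textsuperscript{th} derived subgroup of the first projection of $H[w,w']$.
This projection contains $H[w]^{(E)}=\Gamma^{(E)}$, and the claim follows.

\smallskip
Fix $w\in U$, and let $p\colon M\to\Gamma$ take the section at $w$.
Then $p(M)\geq\Gamma^{(E)}$.
For $w'\in U\setminus\{w\}$, let $N_{w'}$ be the normal subgroup of $M$ consisting of the elements with trivial section at $w'$.
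The group $p(N_{w'})$ contains $R(H[w,w'])^{(E)}$, and so contains $\Gamma_{O(m)}$.
There are fewer than $2^E$ vertices $w'$.
By Lemma~\ref{lem:intersect}, there is $t=O(m)$, depending only on $m$, such that every element of $\Gamma_t$ is the section at $w$ of an element of $M$ that is trivial at all the other vertices of $U$.
This proves (b).

If $U=\level_E$, then (b) gives $H\geq\Gamma_{E+t}$.
If $U\neq\level_E$ and no section of $H$ at level $D$ is finite, then some $w$ is controlled by a vertex $v\neq\bar w$.
Proposition~\ref{prop:pair}, applied to $H[w,v]$, gives vertices $u',v'$ of level $O(m)$ such that $wu',vv'$ is a link.
This proves (c).
\end{proof}

\section{The proofs of Theorem \ref{MainThm}, Corollary \ref{MainCor} and Theorem \ref{ThmWM}}\label{sec:proof1}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Apply Theorem~\ref{MainTechnicalResult} to $G=\langle H,g\rangle$, and put $M=G\cap\Gamma_E$ and $k_0=E+t+\kappa$.
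The image of $[M,M]$ in $\Gamma^U$ contains $(\Gamma_{t+\kappa})^U$, which in turn contains the image of $G\cap\Gamma_{k_0}$.
Since $M$ embeds in $\Gamma^U$, we obtain
\[
G\cap\Gamma_{k_0}\leq[G,G].
\]
If $g\in H\Gamma_k$ with $k\geq k_0$, it follows that $G=H[G,G]$.

Suppose that $g\notin H$.
Finitely generated subgroups of $\Gamma$ are closed in the profinite topology \cite{GW}.
So in some finite quotient of $\Gamma$ the image of $H$ is a proper subgroup of the image of $G$.
The latter is a finite $2$-group, so $H$ lies in a subgroup of index $2$ in $G$.
This contradicts $G=H[G,G]$.
As $k_0=O(\log n)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MainCor}]
Let $n\geq2$ bound the lengths of the words.
A level of depth $O(\log n)$ has $n^{O(1)}$ vertices, and the permutation induced on it by a word can be computed in logarithmic space.
Membership in a permutation group, and its order, can be determined in polynomial time \cite{FHL} and in $\mathsf{NC}$ \cite{BLS}.
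So Theorem~\ref{MainThm} gives (1).

Let $H=\langle h_1,\dots,h_r\rangle$.
Generators of its sections at level $D$ are given by Schreier's lemma.
By Theorem~\ref{MainTechnicalResult}(a), such a section is finite if and only if it does not map onto $\Gamma/\Gamma_3$.
The group $H$ is finite if and only if all these sections are finite.
In that case $U$ is empty, and $H$ acts faithfully on $\level_E$.

A subgroup of finite index has no finite sections and no links.
So, by Theorem~\ref{MainTechnicalResult}(c) and \eqref{eq:branch}, $H$ has finite index if and only if it contains $w*\Gamma_3$ for all $w\in\level_{E+t}$.
These groups are generated by elements of length $n^{O(1)}$, by Lemma~\ref{lem:lengths}(3), and the actions of these elements on the levels are explicit.
Hence the condition can be tested by Theorem~\ref{MainThm}.
If it holds, the index is read off in $\Gamma/\Gamma_{E+t}$.
This proves (2).

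For (3), let $k=\lceil C\log n\rceil$.
The group $\Gamma/\Gamma_k$ has order less than $2^{2^k}$, and it separates as required.
By Theorem~\ref{MainThm}, a subgroup generated by elements of length at most $n$ is determined among such subgroups by its image in $\Gamma/\Gamma_k$.
At most $2^k$ of its generators suffice to generate this image, and so to generate the subgroup.
There are at most $2^{4^k}$ possible images.
\end{proof}

We turn to weakly maximal subgroups.
Let $\theta$ be an exchange.
Extend its vertices $u_i,v_i$ to a finite set $\mathcal P$ of vertices whose cylinders partition $\partial T$.
For a vertex $w$ in or below $\mathcal P$, and for $x\in\Gamma_3$, put
\[
e_w(x)=\begin{cases}(w*x)\cdot\theta(w*x)\theta&\text{if }[w]\subseteq\supp\theta,\\ w*x&\text{otherwise.}\end{cases}
\]
In the first case $\theta(w*x)\theta=w'*x'$, where $w'$ is disjoint from $w$ and $x'$ is conjugate to $x$ in $\Gamma$.
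So $e_w$ is a homomorphism from $\Gamma_3$ to $C_\Gamma(\theta)$.
The group $N=\prod_{w\in\mathcal P}w*\Gamma_3$ has finite index in $\Gamma$, and
\begin{equation}\label{eq:CN}
C_\Gamma(\theta)\cap N=\langle e_w(\Gamma_3):w\in\mathcal P\rangle .
\end{equation}

\begin{lem}\label{lem:exchange}
The group $C_\Gamma(\theta)$ is finitely generated and of infinite index, and all its sections are infinite.
If a homeomorphism $\tau$ of $\partial T$ commutes with a finite index subgroup of $C_\Gamma(\theta)$, then $\tau$ agrees with $\theta$ on $\supp\tau$.
\end{lem}
\begin{proof}
Finite generation follows from \eqref{eq:CN}.
The index is infinite because $u_1*\Gamma_3$ meets $C_\Gamma(\theta)$ trivially.
The sections are infinite because $e_w(x)|_w=x$.

Suppose that $\tau(\xi)\notin\{\xi,\theta(\xi)\}$.
Choose $w$ below $\mathcal P$ with $\tau(\xi)\in[w]$ and $\xi\notin[w]\cup\theta[w]$.
The elements $x$ for which $e_w(x)$ commutes with $\tau$ form a subgroup of finite index in $\Gamma_3$, which fixes no point of $\partial T$.
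So some $e_w(x)$ commutes with $\tau$, fixes $\xi$ and moves $\tau(\xi)$.
This is absurd.
\end{proof}

A link $u,v$ of a group $H$ defines an exchange $\tau$ with $\tau(u\xi)=v\xi$ and support $[u]\cup[v]$.
It commutes with the stabilizer of $u$ and $v$ in $H$, which has finite index in $H$.

\begin{proof}[Proof of Theorem \ref{ThmWM}]
Let $W=C_\Gamma(\theta)$, where $\langle W,\theta\rangle$ is minimal on $\supp\theta$.
By Lemma~\ref{lem:exchange}, $W$ is finitely generated and has infinite index.
Suppose that $H=\langle W,g\rangle$ also has infinite index.
It has no finite sections, so by Theorem~\ref{MainTechnicalResult}(c) it has a link, with exchange $\tau$.
By Lemma~\ref{lem:exchange}, every $H$-conjugate of $\tau$ agrees with $\theta$ on its own support.
The union of these supports is a nonempty open subset of $\supp\theta$, invariant under $H$ and $\theta$.
By minimality it is all of $\supp\theta$.
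Thus $\theta$ is obtained by gluing the $H$-conjugates of $\tau$, and so it commutes with $H$.
Hence $H=W$, and $W$ is weakly maximal.

If $C_\Gamma(\theta)=C_\Gamma(\theta')$, then by Lemma~\ref{lem:exchange} each of $\theta,\theta'$ agrees with the other on its own support.
So $\theta=\theta'$.

Conversely, let $W$ be weakly maximal and generated by elements of length at most $n$.
Suppose that $W[w]$ is finite for some $w$.
Then $W$ has a finite orbit on $\partial T$.
The setwise stabilizer of this orbit in $\Gamma$ has infinite index, so it equals $W$.
But it contains $w'*\Gamma_3$ for some $w'$ below $w$, a contradiction.
So $W$ has no finite sections, and by Theorem~\ref{MainTechnicalResult}(c) it has a link $u,v$ with $|u|,|v|\geq D$.
Fix any such link, and let $\tau$ be its exchange.

\begin{claim}\label{claim:wm}
Distinct $W$-conjugates of $\tau$ have disjoint supports, and $W$ is the centralizer of their product.
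\end{claim}
Let $k=\max(|u|,|v|)$ and $M=W\cap\Gamma_k$.
The sections of $M$ at level $k$ contain $\Gamma^{(k)}$, so they have finite index in $\Gamma$.
Hence $M$ has finitely many orbit closures on $\partial T$.
They form a clopen partition, each member of which lies in the cylinder of a vertex of level $k$.

Let $Z$ be the group generated by the $W$-conjugates of $\tau$.
It commutes with $M$, so it permutes the members of this partition.
If $\xi\neq\eta$ lie in the same member, then by \eqref{eq:branch} some element of $M$ fixes $\xi$ and moves $\eta$.
Therefore an element of $Z$ that preserves a member is the identity on it.
It follows that $Z$ is finite and that its elements have clopen supports.

As $Z$ has even order, it contains an odd number of involutions.
The finite $2$-group $W/M$ acts on them by conjugation, so it fixes one, say $\theta$.
Being a product of exchanges, $\theta$ is locally of the form $w\xi\mapsto w'\gamma(\xi)$ with $\gamma\in\Gamma$.
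Its support is clopen, so it is an exchange.
By weak maximality and Lemma~\ref{lem:exchange}, $W=C_\Gamma(\theta)$, and every $W$-conjugate of $\tau$ agrees with $\theta$ on its own support.

The support of $h\tau h^{-1}$ is $[h(u)]\cup[h(v)]$.
If $|u|\neq|v|$, then $\theta$ scales the uniform measure by different factors on $[h(u)]$ and on $[h'(v)]$, so these cylinders are disjoint for all $h,h'\in W$.
In all cases, two conjugates whose supports meet have a whole cylinder in common, and hence are equal.
The product of the distinct conjugates is thus an exchange that commutes with $W$.
By weak maximality its centralizer is $W$.
This proves the claim.

\smallskip
Since $W[u]=\Gamma$, the group $W$ is minimal on the union of the cylinders $[h(u)]$, $h\in W$.
So the exchange in Claim~\ref{claim:wm} satisfies the minimality condition.
This completes the classification.

It remains to describe the algorithm.
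Let $W$ be given by generators of length at most $n$.
We reject if $W$ has a finite section at level $D$.
We then search for a link among the polynomially many pairs $u,v$ allowed by Theorem~\ref{MainTechnicalResult}(c).
To test a pair, we compare the sections at $u$ and $v$ of the Schreier generators of its stabilizer; these are words of polynomial length.
If there is no link, then $W$ has finite index and we reject.

Otherwise we list the $W$-conjugates of $\tau$, using a Schreier transversal for the orbit of $(u,v)$.
The conjugate by $h$ sends $h(u)\xi$ to $h(v)\,h|_v(h|_u)^{-1}(\xi)$, so it has a description of polynomial size.
We reject if two distinct conjugates have intersecting supports.
If not, let $\theta$ be their product.
Then $W\leq C_\Gamma(\theta)$, and $\langle W,\theta\rangle$ is minimal on $\supp\theta$.
By what we have proved, $W$ is weakly maximal if and only if $W=C_\Gamma(\theta)$.

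To test this equality, put $k=\max(|u|,|v|)$.
Let $\mathcal P$ consist of the vertices $h(u)$ and $h(v)$, for $h\in W$, together with the vertices of level $k$ whose cylinders miss $\supp\theta$.
The corresponding group $N$ contains $\Gamma_{k+3}$.
Let $\mathcal E$ be the set of unordered pairs $\{y,\theta(y)\}$, where $y$ is a vertex exactly three levels below some $h(u)$.
Let $P$ be the stabilizer of $\mathcal E$ in $\Gamma$.

\begin{claim}
We have $P=C_\Gamma(\theta)N$.
\end{claim}
The group $N$ fixes every vertex that occurs in $\mathcal E$.
The group $C_\Gamma(\theta)$ preserves $\supp\theta$ and the local scaling factors of $\theta$, so it preserves $\mathcal E$.

Conversely, let $g\in P$, and choose one vertex from each pair $\{h(u),h(v)\}$.
Since $g$ preserves $\mathcal E$, the maps $g$ and $\theta g\theta$ send each chosen cylinder to the same cylinder, by sections in $\Gamma$ that are congruent modulo $\Gamma_3$.
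Let $g'$ be equal to $\theta g\theta$ on the chosen cylinders and to $g$ elsewhere.
Then $g'\in gN$, and $g'$ commutes with $\theta$.
This proves the claim.

\smallskip
Consequently $W=C_\Gamma(\theta)$ if and only if $WN=P$ and $C_\Gamma(\theta)\cap N\leq W$.
The first condition concerns the finite $2$-group $\Gamma/\Gamma_{k+3}$, acting on the polynomially many pairs of vertices of level at most $k+3$.
Set stabilizers in permutation $2$-groups are computable in polynomial time \cite{Luks}, so we can compute the image of $P$ and test the condition.
By \eqref{eq:CN} and Lemma~\ref{lem:lengths}(3), the second condition asks whether $W$ contains polynomially many explicit elements of polynomial length.
This is decided by Theorem~\ref{MainThm}.
\end{proof}

\end{document}
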